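\documentclass[12pt, draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath, amssymb, bm, cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Adaptive Two-Way Source-Channel Coding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the adaptive joint source-channel coding (JSCC) theorem of Weng, Alajaji, and Linder for discrete memoryless two-way channels (DM-TWCs). The idea is to separate adaptation from random coding. Each terminal selects a single codeword before transmission begins and then adapts to its channel outputs one symbol at a time. Codewords are selected and decoded by exponential sampling, so the transmission has exactly the law of the Markov chain in the theorem, and there is one error event per direction. The analysis rests on an elementary integral and Chebyshev's inequality. It needs no typical sequences, covering or packing lemmas, or sliding-window decoding.
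\end{abstract}

\section{Introduction}
In a two-way channel \cite{shannon}, each of two terminals listens while it transmits, and may let what it has heard influence what it sends next. Such adaptation can improve performance. It also complicates random coding arguments, since the inputs of each terminal come to depend on the codewords of the other.

In this paper, we revisit the theorem of Weng, Alajaji, and Linder \cite[Theorem~1]{wal} on the lossy exchange of correlated sources over a DM-TWC. Our goal is to prove it, with the same hypotheses and conclusion, by a much simpler argument. We begin with the results on which it builds.

\subsection{Literature Review}
Shannon's inner bound on the capacity region of a DM-TWC \cite{shannon} uses non-adaptive codes, and Dueck \cite{dueck} showed that it can be exceeded. Han \cite{han} obtained an improved bound from a block Markov scheme governed by a stationary chain. Kramer \cite[Section~4.3.2]{kramer} later generalized Han's bound by means of concatenated codes.

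For correlated sources, Maor and Merhav \cite{maor} studied lossy transmission over a pair of one-way channels, and G\"und\"uz \emph{et al.} \cite{gunduz} gave a non-adaptive scheme for almost lossless transmission over general DM-TWCs. The theorem considered here, first presented in \cite{walisit}, joins Han's adaptation to the hybrid analog/digital coding of Minero, Lim, and Kim \cite{minero}.

\subsection{Notation and Problem Setup}
All source, channel, and auxiliary alphabets are finite, and logarithms have base~2. For $j\in\{1,2\}$, the other terminal is $j'\triangleq 3-j$. We write $A^n=(A_1,\dots,A_n)$, use boldface for sequences of length $K$, and abbreviate ``probability mass function'' to pmf.

Terminal~$j$ observes $\bm S_j$, where the pairs $(S_{1,k},S_{2,k})$, $1\le k\le K$, are independent and identically distributed (i.i.d.) with pmf $P_{S_1,S_2}$. The terminals share a memoryless channel $P_{Y_1,Y_2|X_1,X_2}$, on which terminal~$j$ sends $X_j$ and receives $Y_j$. Terminal~$j'$ forms an estimate $\hat{\bm S}_j$, whose distortion is
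\[
\Delta_j\triangleq\frac1K\sum_{k=1}^K d_j(S_{j,k},\hat S_{j,k})
\]
for a given function $d_j:\mathcal S_j\times\hat{\mathcal S}_j\to[0,\infty)$.

\subsection{Related Work and Our Approach}
The only earlier proof of the theorem that we know is that of its authors. It sends $B$ source blocks in $B+1$ channel blocks with $2B$ codebooks, and it carries joint typicality from one block to the next through seven auxiliary claims. It also invokes \cite[Lemma~1]{minero} to control the dependence between a codebook and the index chosen from it. Another possible route is to unroll the blocks into an acyclic network and appeal to the general coding theorems of Lee and Chung \cite{lee} or Liu and Li \cite{liu}. That route keeps the blocks and their codebooks, and moves the error analysis into the network theorem.

We remove the block Markov structure instead. In \cite{wal}, the Markov chain takes one step per codeword. Here it runs \emph{along} a single pair of codewords, taking one step per symbol. Both codewords are thus chosen before any adaptation occurs, and each codebook affects the transmission only through its one selected codeword. The resulting channel from codeword to observations has memory, but the decoder can ignore this: a product of single-letter posteriors already yields the required conditions.

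The tools are known. Selecting and decoding a codeword with the same exponential variables is the Poisson matching method of Li and Anantharam \cite{lia}, which builds on the work of Li and El~Gamal \cite{lie} and also underlies \cite{liu}. Our Lemma~\ref{lem:match} is the finite case of \cite[Lemma~1]{lia}, our use of it follows \cite[Lemma~2]{lia}, and its proof is the collision calculation of Moulton and Jiang \cite{moulton}. Placing an adaptive inner rule under a non-adaptive outer code is the viewpoint of \cite{shannon,kramer}. Independent runs of a stationary inner encoder are also used by Salek and Smith \cite{salek} for broadcast channels, and we open and close each run with single-symbol versions of the initialization and termination sequences of \cite{wal}. What we add is the arrangement of these tools that reduces the adaptive JSCC theorem to one application of Lemma~\ref{lem:match} per direction.

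\subsection{Summary of Contributions}
\noindent$\bullet$ \textbf{A Short Proof}: we prove \cite[Theorem~1]{wal}, restated as Theorem~\ref{thm:main}, with two codebooks, two error events, and the single limit $K\to\infty$. No codebook rates or typicality parameters are chosen, and no coding theorem is cited. The chain need not be ergodic, and the final codes are deterministic.

\noindent$\bullet$ \textbf{Consequences}: the same argument gives vanishing block error probability in the lossless case. It also applies unchanged to encoders that keep any finite-state record of the past.

Section~\ref{sec:prelim} contains the definitions and the sampling lemma. Section~\ref{sec:main} states the theorem and outlines the code; the complete proof occupies Appendices~\ref{app:main} and~\ref{app:lemma}. Section~\ref{sec:disc} discusses the consequences, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}
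This section recalls the notion of achievability in \cite{wal} and introduces the rule used for both encoding and decoding.

\subsection{Definitions}
\begin{definition}\label{def:code}
An $(N,K)$ code is a collection of deterministic maps $f_{j,n}$ and $g_j$, for $j=1,2$ and $1\le n\le N$. Terminal~$j$ sends $X_{j,n}=f_{j,n}(\bm S_j,Y_j^{n-1})$ at time $n$ and finally outputs $\hat{\bm S}_{j'}=g_j(\bm S_j,Y_j^N)$.
\end{definition}

\begin{definition}
We call $(D_1,D_2)$ achievable at rate one if there are $(N,K)$ codes, one for each $K$, with $K/N\to1$ and $\limsup_{K\to\infty}\mathbb E[\Delta_j]\le D_j$ for $j=1,2$.
\end{definition}

\subsection{Exponential Sampling}
An \emph{exponential table} on a finite set $\mathcal A$ is a family $T=(T(a))_{a\in\mathcal A}$ of independent exponential random variables with mean one. Its \emph{selector} maps each pmf $p$ on $\mathcal A$ to
\[
\phi(p)\triangleq\arg\max_{a\in\mathcal A}\frac{p(a)}{T(a)},
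\]
with ties broken by a fixed ordering of $\mathcal A$. The following lemma is proved in Appendix~\ref{app:lemma}.

\begin{lemma}[Matching \cite{lia}]\label{lem:match}
For any two pmfs $p$ and $q$ on $\mathcal A$, the element $\phi(p)$ has pmf $p$, and whenever $p(a)>0$,
\[
\Pr\big(\phi(q)\ne a\,\big|\,\phi(p)=a\big)\le\Big(1+\frac{q(a)}{p(a)}\Big)^{-1}.
\]
\end{lemma}

\section{Forward JSCC Theorem via Symbol-Wise Adaptation}\label{sec:main}
We now describe the coded channel and the Markov chain of \cite[Section~III]{wal}, grouping the variables by terminal, and then state the theorem.

\subsection{The Coded Channel}
Terminal~$j$ has an auxiliary alphabet $\mathcal U_j$, an encoding map $F_j$, and a \emph{memory}
\[
M_j\triangleq(\tilde S_j,\tilde U_j,\tilde W_j)\in\mathcal S_j\times\mathcal U_j\times(\mathcal X_j\times\mathcal Y_j).
\]
In one use of the coded channel, terminal~$j$ is fed a pair $(S_j,U_j)\in\mathcal S_j\times\mathcal U_j$ and acts as follows:
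\begin{equation}\label{eq:rule}
\text{send } X_j=F_j(S_j,U_j,M_j),\quad\text{receive } Y_j,\quad\text{set } M_j\leftarrow(S_j,U_j,(X_j,Y_j)).
\end{equation}
Its \emph{view} of this use is
\[
V_j\triangleq(S_j,U_j,\tilde S_j,\tilde U_j,\tilde W_j,X_j,Y_j),
\]
where the memory is recorded before the update. The \emph{state} of the use is $Z\triangleq(V_1,V_2)$.

\subsection{Stationary Configurations under Distortion Constraints}
A \emph{configuration} consists of conditional pmfs $P_{U_1|S_1}$ and $P_{U_2|S_2}$, a pmf $P_{M_1,M_2}$, the maps $F_1,F_2$, and reconstruction maps $G_1,G_2$. Draw the initial memories from $P_{M_1,M_2}$ and, independently of them, feed the coded channel with i.i.d.\ quadruples of pmf
\[
P_{S_1,S_2,U_1,U_2}\triangleq P_{S_1,S_2}P_{U_1|S_1}P_{U_2|S_2}.
\]
The successive states form a Markov chain. The configuration belongs to $\Pi_Z(D_1,D_2)$ if this chain is stationary and, under the common pmf $P_Z$ of its states,\footnote{In \cite{wal}, $X_j$ is not listed among the arguments of $G_j$. This makes no difference, as $X_j$ is a function of the listed ones.}
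\[
D_j^*\triangleq\mathbb E\big[d_j\big(\tilde S_j,G_{j'}(\tilde U_j,V_{j'})\big)\big]\le D_j,\qquad j=1,2.
\]
By \eqref{eq:rule}, stationarity implies that $(\tilde S_j,\tilde U_j)$ has the same pmf as $(S_j,U_j)$.

\subsection{Main Result: JSCC Achievability}
\begin{theorem}[Adaptive JSCC \cite{wal}]\label{thm:main}
Suppose that some configuration in $\Pi_Z(D_1,D_2)$ satisfies
\begin{equation}\label{eq:cond}
I(\tilde S_1;\tilde U_1)<I(\tilde U_1;V_2)\qquad\text{and}\qquad I(\tilde S_2;\tilde U_2)<I(\tilde U_2;V_1).
\end{equation}
Then $(D_1,D_2)$ is achievable at rate one.
\end{theorem}

The code behind the proof works as follows. Terminal~$j$ applies a selector to $\prod_kP_{U_j|S_j}(\cdot|S_{j,k})$ to obtain its codeword, and feeds source and codeword through \eqref{eq:rule}. The other terminal applies the same selector to a product of posteriors $P_{\tilde U_j|V_{j'}}$. Under \eqref{eq:cond}, the second pmf typically gives the codeword far more mass than the first, so the two selections agree by Lemma~\ref{lem:match}. Since a stationary chain need not be ergodic, we restart it about every $\sqrt K$ steps. The restarts involve no new codewords.

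\section{Discussion}\label{sec:disc}
The remarks below refer to the proof in Appendix~\ref{app:main} and are not used in it.

\subsection{Almost Lossless Transmission}
In \cite[Section~IV-A]{wal}, a block error guarantee is read off from the proof of the theorem. Ours gives it too. For Hamming distortion and $D_1=D_2=0$, we have $G_{j'}(U_{j,k},V_{j',k})=S_{j,k}$ almost surely for each $k$, because $Z_k\sim P_Z$. Hence $\Pr(\hat{\bm S}_j\ne\bm S_j)\le\Pr(\hat{\bm U}_j\ne\bm U_j)\to0$. In Step~3, we then fix $\mathcal C$ so that the sum of the two block error probabilities is at most its average.

\subsection{Channel Uses and Delay}
Theorem~\ref{thm:main} also holds with $N=K$ exactly. Encode only the first $K-\lceil\sqrt K\rceil$ source symbols, which takes at most $K$ channel uses, and guess the rest. This adds $O(K^{-1/2})$ to each distortion. Unlike the sliding-window decoder of \cite{wal}, our decoder waits for the end of the transmission, as Definition~\ref{def:code} permits.

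\subsection{Adaptation with Longer Memory}
Encoders that use more of the past are proposed in \cite[Section~VI-B]{wal}. Let $\tilde W_j$ range over any finite set, and replace $(X_j,Y_j)$ in the update \eqref{eq:rule} by any function of $V_j$ with values in that set. For example, $\tilde W_j$ may store the last $\mu$ inputs and outputs. The proof never uses the form of this component of the update. Theorem~\ref{thm:main} therefore holds for every stationary configuration of this kind, with the same conditions \eqref{eq:cond}.

\section{Conclusions}\label{sec:concl}
We proved the adaptive JSCC theorem for DM-TWCs with one codeword per terminal. Once adaptation is carried out symbol by symbol, the analysis needs only a matching inequality and a weak law of large numbers. Since Lemma~\ref{lem:match} allows any decoding pmf, a natural next step is to determine how much is gained by decoders that exploit the memory of the chain.

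\appendices
\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
Fix a configuration in $\Pi_Z(D_1,D_2)$ that satisfies \eqref{eq:cond}. For $j=1,2$, define the following pmfs on $\mathcal U_j^K$:
\[
p_j(\bm u|\bm s)\triangleq\prod_{k=1}^KP_{U_j|S_j}(u_k|s_k),\qquad
q_j(\bm u|\bm v)\triangleq\prod_{k=1}^KP_{\tilde U_j|V_{j'}}(u_k|v_k).
\]
Here $P_{\tilde U_j|V_{j'}}(\cdot|v)$ is computed from $P_Z$, and is an arbitrary pmf if $v$ has probability zero. Let $m\triangleq\lceil\sqrt K\rceil$, and split $\{1,\dots,K\}$ into $\lceil K/m\rceil$ intervals of length at most $m$.\smallskip

\noindent\underline{\emph{Codebook Generation}}: For $j=1,2$, draw an exponential table $T_j$ on $\mathcal U_j^K$, with selector $\phi_j$. For each interval, draw initial memories from $P_{M_1,M_2}$ and one filler quadruple from $P_{S_1,S_2,U_1,U_2}$. These draws are independent of one another and of the sources. Their collection $\mathcal C$ is known to both terminals.\smallskip

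\noindent\underline{\emph{Encoding}}: Terminal~$j$ first computes $\bm U_j\triangleq\phi_j(p_j(\cdot|\bm S_j))$. For each interval in turn, it loads its initial memory and applies \eqref{eq:rule} to the pairs $(S_{j,k},U_{j,k})$ of that interval, in order, and then to its half of the filler. This takes $N=K+\lceil K/m\rceil$ channel uses, so $K/N\to1$.

Let $Z_k=(V_{1,k},V_{2,k})$ be the state of the channel use \emph{immediately after} the one fed with the $k$th pairs. Owing to the filler, no reloading occurs between these two uses. The $(\tilde S_j,\tilde U_j)$-component of $Z_k$ is therefore $(S_{j,k},U_{j,k})$.\smallskip

\noindent\underline{\emph{Decoding}}: Terminal~$j'$ knows its views $\bm V_{j'}=(V_{j',1},\dots,V_{j',K})$. It computes
\[
\hat{\bm U}_j\triangleq\phi_j(q_j(\cdot|\bm V_{j'})),\qquad
\hat S_{j,k}\triangleq G_{j'}(\hat U_{j,k},V_{j',k}),\quad 1\le k\le K.
\]

\noindent\underline{\emph{Performance Analysis}}: We realize the channel outputs at each time as a fixed function of the two inputs and a noise variable. The noise variables are i.i.d.\ and independent of $(\bm S_1,\bm S_2,\mathcal C)$.\smallskip

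\noindent\emph{Step 1 (Time averages).} The two tables and the source pair are mutually independent. By Lemma~\ref{lem:match}, the conditional pmf of $(\bm U_1,\bm U_2)$ given the sources is thus $p_1(\cdot|\bm S_1)\,p_2(\cdot|\bm S_2)$. So the quadruples fed to the coded channel, fillers included, are i.i.d.\ with pmf $P_{S_1,S_2,U_1,U_2}$, and they are independent of the initial memories and the noise. The intervals therefore produce independent runs of the stationary chain. In particular, $Z_k\sim P_Z$ for all $k$.

Let $h$ be a real function on the support of $P_Z$, and let $\sigma^2$ be the variance of $h(Z)$. The sum of $h(Z_k)$ over an interval of length $l$ has variance at most $l^2\sigma^2\le ml\sigma^2$. By independence, the sum over all $k$ has variance at most $mK\sigma^2=o(K^2)$. Chebyshev's inequality gives
\begin{equation}\label{eq:lln}
\frac1K\sum_{k=1}^Kh(Z_k)\to\mathbb E[h(Z)]\quad\text{in probability.}
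\end{equation}

\noindent\emph{Step 2 (Decoding error).} Fix $j$, and condition on the sources, the noise, and all of $\mathcal C$ except $T_j$. This leaves the law of $T_j$ unchanged and fixes $\bm S_j=\bm s$. The transmission uses $T_j$ only through $\bm U_j$, so now $\bm V_{j'}=\bm v(\bm U_j)$ for a deterministic function $\bm v$. For each $\bm u$ with $p_j(\bm u|\bm s)>0$, apply Lemma~\ref{lem:match} to $a=\bm u$ and the nonrandom pmfs $p_j(\cdot|\bm s)$ and $q_j(\cdot|\bm v(\bm u))$. It shows that, given also $\bm U_j=\bm u$, the probability of $\hat{\bm U}_j\ne\bm u$ is at most $\big(1+q_j(\bm u|\bm v(\bm u))/p_j(\bm u|\bm s)\big)^{-1}$. Averaging, we obtain
\begin{equation}\label{eq:err}
\Pr(\hat{\bm U}_j\ne\bm U_j)\le\mathbb E\bigg[\Big(1+\frac{q_j(\bm U_j|\bm V_{j'})}{p_j(\bm U_j|\bm S_j)}\Big)^{-1}\bigg]
=\mathbb E\Big[\big(1+2^{\sum_{k}\ell_j(Z_k)}\big)^{-1}\Big],
\end{equation}
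where
\[
\ell_j(Z)\triangleq\log\frac{P_{\tilde U_j|V_{j'}}(\tilde U_j|V_{j'})}{P_{U_j|S_j}(\tilde U_j|\tilde S_j)}.
\]
Since $(\tilde S_j,\tilde U_j)$ has the pmf of $(S_j,U_j)$, the function $\ell_j$ is finite on the support of $P_Z$, and by \eqref{eq:cond},
\[
\mathbb E[\ell_j(Z)]=H(\tilde U_j|\tilde S_j)-H(\tilde U_j|V_{j'})=I(\tilde U_j;V_{j'})-I(\tilde S_j;\tilde U_j)>0.
\]
By \eqref{eq:lln}, the exponent in \eqref{eq:err} tends to $+\infty$ in probability. The integrand lies in $[0,1]$, so $\Pr(\hat{\bm U}_j\ne\bm U_j)\to0$.\smallskip

\noindent\emph{Step 3 (Distortion).} When $\hat{\bm U}_j=\bm U_j$, the distortion $\Delta_j$ equals the average in \eqref{eq:lln} for $h(Z)=d_j(\tilde S_j,G_{j'}(\tilde U_j,V_{j'}))$. Hence $\Delta_j\to D_j^*$ in probability. As the distortions are bounded,
\[
\eta_K\triangleq\mathbb E\big[\,|\Delta_1-D_1^*|+|\Delta_2-D_2^*|\,\big]\to0.
\]
For each $K$, fix a value of $\mathcal C$ at which the corresponding conditional expectation is at most $\eta_K$. Since $\mathcal C$ is independent of the sources and the noise, this yields a deterministic $(N,K)$ code with $\mathbb E[\Delta_j]\le D_j^*+\eta_K\le D_j+\eta_K$ for both $j=1$ and $j=2$.\hfill\IEEEQED

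\section{Proof of Lemma~\ref{lem:match}}\label{app:lemma}
Suppose that $p(a),q(a)>0$, and put $c_b\triangleq\max\{p(b)/p(a),\,q(b)/q(a)\}$ for $b\in\mathcal A$, so that $c_a=1$. Outside an event of probability zero, $\phi(p)=\phi(q)=a$ holds exactly when $T(b)>c_bT(a)$ for all $b\ne a$. Conditioning on $T(a)=t$, we get
\[
\Pr\big(\phi(p)=\phi(q)=a\big)=\int_0^\infty e^{-t}\prod_{b\ne a}e^{-c_bt}\,dt=\Big(\sum_{b\in\mathcal A}c_b\Big)^{-1}.
\]
For $q=p$, the sum equals $1/p(a)$, so $\phi(p)$ has pmf $p$. In general, the sum is at most $1/p(a)+1/q(a)$. Dividing the displayed probability by $p(a)$ gives
\[
\Pr\big(\phi(q)=a\,\big|\,\phi(p)=a\big)\ge\frac{q(a)}{p(a)+q(a)},
\]
which is the stated bound. If $q(a)=0$, the bound is trivial.\hfill\IEEEQED

\end{document}
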